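\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of a Criterion for Condition $(T)$\\ for Diffusions in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmitz proved that a diffusion in a random environment with finite range dependence satisfies condition $(T)$ in a direction $\ell$ once the mean positive part of the drift along $\ell$ exceeds a large multiple of the mean negative part. We give a short proof of this theorem under the same assumptions, in all dimensions and with a random diffusion matrix. No auxiliary diffusion is constructed, and no exit problem from bounded domains is studied. We use only the Markov property, It\^o's formula for one smooth bounded function, and the classical short-time Gaussian bounds on the transition density. The proof also gives an explicit exponential bound on the probability of ever backtracking by a given distance.
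\end{abstract}

\section{Introduction}

It is difficult to read off the long-time behavior of a multidimensional motion in a random environment from the law of its local characteristics. For random walks, Kalikow \cite{kal} found a sufficient condition for directional transience, and Sznitman and Zerner \cite{szn-zer} showed that it yields a non-zero limiting velocity (\emph{ballistic} behavior). Sznitman \cite{szn01} then introduced the more flexible condition $(T)$.

For diffusions, Shen \cite{shen} constructed a renewal structure, and Schmitz \cite{sch1} deduced from $(T)$, when $d\ge2$, a ballistic law of large numbers and an annealed invariance principle. Schmitz also gave a criterion for $(T)$ that involves only the law of the drift at one point. He proved it for the identity diffusion matrix in \cite[Theorem 5.2]{sch1}, and in general in \cite[Theorem 2.1]{sch2}. Goergen \cite{goe} later obtained an effective criterion for the weaker condition $(T')$, and with it ballistic examples to which Schmitz's criterion does not apply. The aim of this note is a short and self-contained proof of the general theorem of \cite{sch2}.

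\medskip
We work in the setting of \cite{sch2}. A jointly measurable group $(t_x)_{x\in\Rd}$ acts on a probability space $(\Omega,\mathcal A,\mP)$, and
\begin{equation}\label{eq:stat}
t_x\mP=\mP,\qquad a(x,\om)=a(t_x\om),\qquad b(x,\om)=b(t_x\om),
\end{equation}
where $a$ is a random symmetric $d\times d$ matrix and $b$ a random vector of $\Rd$. There are constants $\nu\ge1$ and $\beta,K,R>0$ such that, for all $\om\in\Omega$ and $x,y\in\Rd$,
\begin{gather}
\nu^{-1}|y|^2\le y\cdot a(x,\om)y\le\nu|y|^2,\qquad |b(x,\om)|\le\beta,\label{eq:ell}\\
|a(x,\om)-a(y,\om)|+|b(x,\om)-b(y,\om)|\le K|x-y|,\label{eq:lip}
\end{gather}
and such that the $\sigma$-fields $\cH_S=\sigma\{a(x,\cdot),b(x,\cdot):x\in S\}$, for Borel sets $S\subset\Rd$, satisfy
\begin{equation}\label{eq:range}
\cH_S\text{ and }\cH_{S'}\text{ are independent whenever }\operatorname{dist}(S,S')>R.
\end{equation}
The \emph{quenched} law $P_{x,\om}$ is the law of the diffusion $(X_t)_{t\ge0}$ started at $x$ with generator
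\[
\cL_\om=\tfrac12\sum_{i,j=1}^d a_{ij}(\cdot,\om)\partial^2_{ij}+b(\cdot,\om)\cdot\nabla .
\]
The \emph{annealed} law is $P_x=\mP\times P_{x,\om}$. The expectations under $\mP$, $P_{x,\om}$, $P_x$ are written $\mE$, $E_{x,\om}$, $E_x$. For $\ell\in S^{d-1}$ and $\alpha,L>0$, let $T_{\ell,\alpha,L}$ be the exit time from the slab $\{x:-\alpha L<x\cdot\ell<L\}$.

\begin{defn}
Condition $(T)|\ell$ holds if, for every unit vector $\ell'$ in some neighborhood of $\ell$ and every $\alpha>0$,
\begin{equation}\label{eq:T}
\limsup_{L\to\infty}L^{-1}\log P_0\big[X_{T_{\ell',\alpha,L}}\cdot\ell'<0\big]<0 .
\end{equation}
\end{defn}

The criterion, Theorem \ref{thm:main} below, states that $(T)|\ell$ follows from
\[
\mE[(b(0,\om)\cdot\ell)_+]>c_1\,\mE[(b(0,\om)\cdot\ell)_-],
\]
for a suitable $c_1=c_1(d,\nu,\beta,K,R)>1$.

The proof in \cite{sch2}, the only earlier one known to us, has three stages. First, each smooth bounded domain is given an auxiliary diffusion, with discontinuous coefficients, that reproduces the annealed exit law. When $d\ge2$ this rests on a representation theorem of Krylov. Second, a lower bound on the auxiliary drift, called condition $(K)$, is shown to imply $(T)$. This uses smooth approximations of slabs, a piecewise defined supermartingale, local times, and estimates on lateral exits. Third, $(K)$ is verified, for which \cite{sch2} refers to Section 5 of \cite{sch1}.

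We replace the first two stages by a single computation. The drift is bounded below on average with respect to an occupation measure, and this inequality can be inserted directly into It\^o's formula for a logistic function of $x\cdot\ell$. There is no need to realize the averaged coefficients by a process. Because we kill the diffusion at a constant rate rather than at a boundary, there are no boundary terms, and because we discard the first unit of time, the Green function has no pole. The third stage is replaced by Proposition \ref{prop:factor}, which we prove in full by comparing the transition densities at two fixed times.

Several of the underlying ideas come from earlier work. Weighting the drift by the Green function is Kalikow's idea \cite{kal}, and exponential test functions are used with it in \cite{szn-zer}, \cite{sch1}, \cite{sch2}. The averaged Green identity already appears in Section 2.1 of \cite{sch2}, as the input to Krylov's theorem. Killing at a constant rate was brought into Kalikow's method for random walks by Sabot \cite{sab}. Finally, Proposition \ref{prop:factor} is modelled on the usual verification of Kalikow's condition on the lattice, where the Green function is written as a hitting probability divided by an escape probability; see \cite{szn-zer} and Lecture 5 of \cite{bol-szn}.

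Section 2 contains the theorem and its proof. The Appendix records the two standard facts on diffusions that we need.

\medskip\noindent
{\bf Convention on constants:} The letter $c$ stands for a finite positive constant whose value may vary between occurrences, while $c_1$, $c_2$ and $A$ are fixed. All of them depend on $d,\nu,\beta,K,R$ alone.

\section{A drift criterion under which Condition $(T)$ holds}

By a \emph{cube} we mean a set $k+[0,1)^d$ with $k\in\mathbb Z^d$. For $\ell\in S^{d-1}$ we write $b_\ell=b(\cdot,\om)\cdot\ell$ and $\mu_\pm(\ell)=\mE[(b(0,\om)\cdot\ell)_\pm]$.

\begin{thm}\label{thm:main}
$(d\ge1)$ Under \eqref{eq:stat}--\eqref{eq:range}, there is a constant $c_1>1$ such that $(T)|\ell$ holds for every $\ell\in S^{d-1}$ with
\begin{equation}\label{eq:crit}
\mu_+(\ell)>c_1\,\mu_-(\ell).
\end{equation}
More precisely, if \eqref{eq:crit} holds and $\ep=\mu_+(\ell)/c_1-\mu_-(\ell)$, then for all $L>0$,
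\begin{equation}\label{eq:back}
P_0\big[X_t\cdot\ell\le-L\text{ for some }t\ge0\big]\le\frac c\ep\,e^{-\ep L/\nu}.
\end{equation}
\end{thm}

\begin{rem}\rm
The first assertion is Theorem 2.1 of \cite{sch2}, and it follows from the second. Indeed, $\mu_\pm$ are continuous, so \eqref{eq:crit} holds for all $\ell'$ near $\ell$. The event in \eqref{eq:T} is contained in the event in \eqref{eq:back}, with $\ell'$ and $\alpha L$ in place of $\ell$ and $L$. Hence only \eqref{eq:back} has to be proved. \hfill$\Box$
\end{rem}

In subsection 2.1 we show that the occupation density of a cube is, up to a bounded factor, independent of the environment in that cube. This gives a Kalikow-type inequality, from which we derive \eqref{eq:back} in subsection 2.2.

\subsection{The Green operator and a Kalikow-type inequality}

The quenched diffusion has a transition density $p_\om$, and there is a constant $A\ge1$ such that for all $\om\in\Omega$, $x,y\in\Rd$ and $0<t\le2$,
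\begin{equation}\label{eq:gauss}
A^{-1}t^{-d/2}e^{-A|x-y|^2/t}\le p_\om(t,x,y)\le A\,t^{-d/2}e^{-|x-y|^2/(At)},
\end{equation}
see subsection 3.1. Fix a killing rate $\kappa\in(0,1]$. For bounded measurable $F$ set
\[
Q_tF(x)=e^{-\kappa t}E_{x,\om}[F(X_t)],\qquad G_\om F(x)=\int_1^\infty Q_tF(x)\,dt .
\]
In accordance with our convention, no constant below depends on $\kappa$.

\begin{prop}\label{prop:factor}
There is a constant $c_1>1$ with the following property. For each $\kappa\in(0,1]$ and each cube $D$, there is a bounded random variable $Z\ge0$, independent of $\cH_D$, such that
\begin{equation}\label{eq:factor}
Z(\om)\int F\,dy\;\le\;G_\om F(0)\;\le\;c_1\,Z(\om)\int F\,dy
\end{equation}
for all $\om\in\Omega$ and all bounded measurable $F\ge0$ that vanish outside $D$.
\end{prop}

\begin{proof}
Write $D=k+[0,1)^d$. Let $B$ be the closed ball with center $k$ and radius $\rho=\sqrt d+R+2$, and let $H=\inf\{t\ge0:X_t\in B\}$. With $e^{-\infty}=0$, define
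\[
h(x)=E_{x,\om}[e^{-\kappa H}],\qquad \gamma(y)=e^{-2A|y-k|^2},\qquad q=\kappa+\int(1-h)\gamma\,dy .
\]
Thus $h$ is the probability of reaching $B$ before being killed, and $q$ measures the chance of escaping from $B$. Both $h(0)$ and $q$ are measurable with respect to $\cH_{\{y:|y-k|\ge\rho-1\}}$, by Lemma \ref{lem:local}. By \eqref{eq:range}, the pair $(h(0),q)$ is therefore independent of $\cH_D$. We may assume $\int F\,dy=1$, and we shall prove that $u=G_\om F$ is comparable to $h/q$.

\medskip
\emph{Step 1: consequences of the Gaussian bounds.} Put $s=1/(4A^2)$. There is a constant $c_2\ge1$ such that $q\le c_2$ and
\begin{gather}
Q_sh\ge1-c_2q\quad\text{and}\quad Q_1h\le1-q/c_2\quad\text{on }B,\label{eq:escape}\\
\int_0^1Q_tF\,dt\le c_2\ \text{ on }\partial B,\qquad
\frac1{c_2}\le\int_1^{1+r}Q_tF\,dt\le c_2\ \text{ on }B,\ \text{ for }r\in\{s,1\}.\label{eq:visit}
\end{gather}
The bound on $q$ is clear, and \eqref{eq:visit} follows at once from \eqref{eq:gauss}, because $D\subset B$ and $\operatorname{dist}(D,\partial B)\ge1$. To check \eqref{eq:escape}, note that for $x\in B$ and $y\in\Rd$,
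\[
\tfrac12|y-k|^2-\rho^2\le|x-y|^2\le2|y-k|^2+2\rho^2 .
\]
Since $1/(2As)=2A$, \eqref{eq:gauss} gives $p_\om(s,x,y)\le c\gamma(y)$ and $p_\om(1,x,y)\ge\gamma(y)/c$. We insert these bounds, together with $1-e^{-\kappa s}\le\kappa$ and $1-e^{-\kappa}\ge\kappa/2$, in
\[
1-Q_th(x)=1-e^{-\kappa t}+e^{-\kappa t}\int p_\om(t,x,y)(1-h(y))\,dy ,
\]
and obtain \eqref{eq:escape}.

\medskip
\emph{Step 2: reaching the ball.} Let $m=\inf_Bu$ and $M=\sup_Bu$. They are finite, since $0\le u\le\sup F/\kappa$. We claim that
\begin{equation}\label{eq:sandwich}
m\,h\le u\le(M+c_2)\,h\quad\text{on }\Rd .
\end{equation}
This is clear on $B$, where $h=1$. Let $x\notin B$. As $F(X_t)=0$ for $t<H$,
\[
E_{x,\om}\Big[\int_{H+1}^\infty e^{-\kappa t}F(X_t)\,dt\Big]\le u(x)\le E_{x,\om}\Big[\int_H^\infty e^{-\kappa t}F(X_t)\,dt\Big].
\]
By the strong Markov property, the left-hand side is $E_{x,\om}[e^{-\kappa H}u(X_H)]$. The right-hand side is the same expression with $u+\int_0^1Q_tF\,dt$ in place of $u$. Since $X_H\in\partial B$ on $\{H<\infty\}$, the first bound in \eqref{eq:visit} gives \eqref{eq:sandwich}.

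\medskip
\emph{Step 3: returning to the ball.} By the semigroup property, $u=\int_1^{1+r}Q_tF\,dt+Q_ru$. We use this identity with $r=s$ and with $r=1$, and apply \eqref{eq:escape}--\eqref{eq:sandwich}. On $B$ we get
\begin{align*}
u&\ge c_2^{-1}+m\,Q_sh\ge c_2^{-1}+m(1-c_2q),\\
u&\le c_2+(M+c_2)\,Q_1h\le2c_2+M(1-q/c_2).
\end{align*}
Taking the infimum over $B$ in the first line gives $m\ge1/(c_2^2q)$. Taking the supremum in the second gives $M\le2c_2^2/q$, so that $M+c_2\le3c_2^2/q$. Now \eqref{eq:sandwich} at the origin is \eqref{eq:factor}, with $Z=h(0)/(c_2^2q)\le1/\kappa$ and $c_1=3c_2^4$.
\end{proof}

From now on, $c_1$ is the constant of Proposition \ref{prop:factor}, $\ell$ satisfies \eqref{eq:crit}, and $\ep\in(0,\beta]$ is as in Theorem \ref{thm:main}.

\begin{cor}\label{cor:kal}
For every $\kappa\in(0,1]$ and every non-random bounded measurable $w\ge0$,
\begin{equation}\label{eq:kal}
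\mE\big[G_\om(w\,b_\ell)(0)\big]\ge\ep\,\mE\big[G_\om w(0)\big].
\end{equation}
\end{cor}

\begin{proof}
Both sides are countably additive over cubes, by dominated convergence, so we may assume that $w$ vanishes outside one cube $D$. The random variables $\int w\,(b_\ell)_\pm\,dy$ are $\cH_D$-measurable, hence independent of $Z$. By \eqref{eq:stat} their means are $\mu_\pm(\ell)\int w\,dy$. Applying \eqref{eq:factor} to $w(b_\ell)_+$, to $w(b_\ell)_-$ and to $w$, we find
\begin{align*}
\mE[G_\om(w\,b_\ell)(0)]&\ge\big(\mu_+(\ell)-c_1\mu_-(\ell)\big)\,\mE[Z]\int w\,dy\\
&=\ep\,c_1\,\mE[Z]\int w\,dy\;\ge\;\ep\,\mE[G_\om w(0)].\qedhere
\end{align*}
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Fix $L>0$, and set
\[
\lambda=\frac\ep\nu,\qquad f(x)=\frac1{1+e^{\lambda(x\cdot\ell+L)}},\qquad w=f(1-f).
\]
The function $f$ is smooth and bounded, with bounded derivatives. Moreover $0\le w\le f$ and $f(0)\le e^{-\lambda L}$. From $\nabla f=-\lambda w\,\ell$ and $\nabla w=(1-2f)\nabla f$ we get
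\[
\cL_\om f=\lambda w\Big(\frac\lambda2(1-2f)\,\ell\cdot a(\cdot,\om)\ell-b_\ell\Big).
\]
By \eqref{eq:ell}, and since $\lambda\le\ep\le\beta$, it follows that
\begin{equation}\label{eq:Lf}
\cL_\om f\le\lambda w\Big(\frac\ep2-b_\ell\Big),\qquad|\cL_\om f|\le2\beta\lambda\,w\le2\beta^2f .
\end{equation}

We first bound the expected integral of $w$ along the path. By It\^o's formula, $\phi_\om(t)=E_{0,\om}[f(X_t)]$ has derivative $\phi_\om'(t)=E_{0,\om}[\cL_\om f(X_t)]$. Hence $\phi'_\om\le2\beta^2\phi_\om$, and
\begin{equation}\label{eq:short}
E_{0,\om}[w(X_t)]\le\phi_\om(t)\le c\,e^{-\lambda L}\qquad\text{for }0\le t\le1 .
\end{equation}
For times larger than $1$, an integration by parts gives
\[
G_\om(\cL_\om f)(0)=\int_1^\infty e^{-\kappa t}\phi_\om'(t)\,dt
=\kappa\int_1^\infty e^{-\kappa t}\phi_\om(t)\,dt-e^{-\kappa}\phi_\om(1)\ge-c\,e^{-\lambda L}.
\]
On the other hand, by \eqref{eq:Lf} and \eqref{eq:kal},
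\[
\mE[G_\om(\cL_\om f)(0)]\le-\frac{\lambda\ep}2\,\mE[G_\om w(0)].
\]
So $\lambda\,\mE[G_\om w(0)]\le c\,\ep^{-1}e^{-\lambda L}$, uniformly in $\kappa$. We let $\kappa\downarrow0$, using monotone convergence, and add the contribution of $[0,1]$ from \eqref{eq:short}. As $\lambda\le\ep\le\beta$, this yields
\begin{equation}\label{eq:occ}
\lambda\,E_0\Big[\int_0^\infty w(X_t)\,dt\Big]\le\frac c\ep\,e^{-\lambda L}.
\end{equation}

Now let $\tau=\inf\{t\ge0:X_t\cdot\ell\le-L\}$, so that $f(X_\tau)=\frac12$ on $\{\tau<\infty\}$. We apply It\^o's formula under $P_{0,\om}$ up to time $\tau\wedge n$, and average over $\om$. By \eqref{eq:Lf} and \eqref{eq:occ},
\[
\tfrac12P_0[\tau\le n]\le E_0[f(X_{\tau\wedge n})]\le f(0)+2\beta\lambda\,E_0\Big[\int_0^\infty w(X_t)\,dt\Big]\le\frac c\ep\,e^{-\lambda L}.
\]
Letting $n\to\infty$ gives \eqref{eq:back}, and the theorem is proved. \hfill$\Box$

\section{Appendix}

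Let $\sigma$ be the symmetric positive square root of $a$. By \eqref{eq:ell} and \eqref{eq:lip}, it is bounded and Lipschitz in $x$, with constants depending only on $d,\nu,K$; see \cite[Section 5.2]{str-var}. The law $P_{x,\om}$ is that of the pathwise unique solution of
\begin{equation}\label{eq:sde}
dX_t=\sigma(X_t,\om)\,dW_t+b(X_t,\om)\,dt,\qquad X_0=x,
\end{equation}
where $W$ is a standard Brownian motion.

\subsection{Bounds on the transition density}

The bounds \eqref{eq:gauss} are classical and involve no randomness. They hold on any bounded time interval for a uniformly elliptic diffusion with bounded H\"older continuous coefficients. The constant depends only on the dimension, the length of the interval, and the ellipticity, supremum and H\"older bounds. Estimates of this type go back to Aronson \cite{aro}.

A convenient reference for equation \eqref{eq:sde} is \cite[Theorem 1.2(i)]{mpz}, which even allows unbounded drifts. It gives \eqref{eq:gauss} with $|\theta_t(x)-y|$ in place of $|x-y|$, where $\theta_t$ is the flow of a mollification of $b(\cdot,\om)$. In our case $|\theta_t(x)-x|\le\beta t$, so that
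\[
\tfrac12|x-y|^2-\beta^2t^2\le|\theta_t(x)-y|^2\le2|x-y|^2+2\beta^2t^2 ,
\]
and \eqref{eq:gauss} follows after enlarging $A$.

\subsection{Locality of hitting times}

\begin{lemma}\label{lem:local}
Let $H$ be the entrance time in the closed ball $B$ with center $k$ and radius $\rho>1$, and let $S=\{y:|y-k|\ge\rho-1\}$. For $\kappa>0$, the map $(x,\om)\mapsto E_{x,\om}[e^{-\kappa H}]$ is $\mathcal B(\Rd)\otimes\cH_S$-measurable.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\Rd\to[0,1]$ that vanishes outside $S$ and equals $1$ outside $B$. Replace $\sigma$ and $b$ in \eqref{eq:sde} by $\chi\sigma$ and $\chi b$. The new coefficients are bounded, Lipschitz in $x$, and $\cH_S$-measurable in $\om$. By Picard iteration, the law of the new solution is a $\mathcal B(\Rd)\otimes\cH_S$-measurable function of $(x,\om)$. By pathwise uniqueness, the old and the new solution agree until they enter $B$, so $H$ has the same law for both.
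\end{proof}

\end{document}
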